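\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem 3.1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\title[$K$-property via Bessel's inequality]{$K$-property for Maharam
extensions of nonsingular Bernoulli shifts via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Danilenko and Lema\'nczyk that a
conservative half-stationary Bernoulli shift either has an equivalent invariant
product measure or is of type $III_1$, with a weakly mixing $K$-automorphism as
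its Maharam extension. The main step is one application of Bessel's inequality
to the coordinate functions. Essential values, stopping times and the central
limit theorem are not needed. The bistochastic Markov version of the theorem is
obtained in the same way.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shift $(Tx)_i=x_{i+1}$ on $X:=\{0,1\}^\Z$ with a
product measure $\mu=\bigotimes_{n\in\Z}\mu_n$, where $0<\mu_n(0)<1$ for all
$n$ and $\mu_n=\mu_1$ for $n\le0$. If $\mu\circ T\sim\mu$, we follow
\cite{DaLe} and call $T$ a \emph{nonsingular Bernoulli shift}. Conservative
examples with no equivalent invariant probability, of type $III$ and of type
$III_1$ are due to Krengel \cite{Kr}, Hamachi \cite{Ha} and Kosloff \cite{Ko1}
respectively. The following dichotomy was proved by Kosloff \cite{Ko2} for
$\mu_1(0)=1/2$ and by Danilenko and Lema\'nczyk
\cite[Theorem~3.1 and Corollary~3.3]{DaLe} in general. Our aim is to give it a
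simpler proof.

\begin{main}
Let $T$ be a nonsingular Bernoulli shift.
\begin{enumerate}
\item[$(i)$] If $\sum_{n\ge1}(\mu_n(0)-\mu_1(0))^2$ converges, then
$\mu\sim\mu_1^{\otimes\Z}$, so that $T$ has type $II_1$.
\item[$(ii)$] If this series diverges and $T$ is conservative, then the Maharam
extension of $T$ is a weakly mixing $K$-automorphism. In particular, $T$ is
ergodic and has type $III_1$.
\end{enumerate}
\end{main}

In \cite{Ko2} and \cite{DaLe}, part $(ii)$ is reduced to the ergodicity of a
real cocycle of the tail equivalence relation, and this is where the difficulty
lies. In \cite{DaLe} it is overcome by strengthening a lemma of Araki and Woods
\cite{ArWo}. The measure is replaced by an equivalent one, the coordinates are
paired, and the pairs are flipped up to a stopping time that is controlled by
the central limit theorem. An approximation lemma then produces essential
values. Convergent and nonconvergent sequences $(\mu_n(0))$ are treated
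separately. Later results on the type of more general Bernoulli actions
\cite{VaWa}, \cite{BKV} quote this strengthened lemma. Berendschot and Vaes
\cite[\S2.3]{BeVa} observed that such statements also follow from Orey's
theorems on tail events of random walks \cite{Or}.

We use none of these results, and argue as follows. Let $F(x,t)$ be a bounded
tail function of the Maharam extension. Changing $x_n$ has the same effect on
$F$ as translating $t$ by a certain number $\epsilon_n$. So, after smoothing in
$t$, the Fourier coefficient of $F$ at the $n$-th coordinate function is to
first order proportional to $\epsilon_n\int\partial_tF\,d\mu$. Fourier
coefficients are square summable and the small $\epsilon_n$ are not. Hence the
integral vanishes. The same holds on every cylinder, so $\partial_tF=0$, and
Kolmogorov's zero-one law shows that $F$ is constant.

The $\sigma$-algebra used for the $K$-property and the computation of
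$\epsilon_n$ come from \cite{Ko2} and \cite{DaLe}. So does the idea of combining
conservativeness with the slow variation of $\mu_n(0)$. Bounding a variance from
below by the contributions of single coordinates is a familiar device in
probability (see, e.g., \cite{WeAi}). We have not seen it applied to this
problem.\footnote{We know \cite{Or} only through the account in \cite{BeVa}.}

Section~1 contains the argument just sketched. Section~2 fixes terminology and
recalls why a conservative $K$-automorphism is weakly mixing. Theorem~3.1 is
proved in Section~3. Section~4, which is not needed for it, derives the Markov
analogue stated in the introduction of \cite{DaLe}.

\section{A zero-one law for skew products over product measures}

Let $X_+:=\{0,1\}^\N$ carry a product measure $\mu_+=\bigotimes_{n\ge1}\mu_n$
with $p_n:=\mu_n(1)\in(0,1)$, and put $\sigma_n:=\sqrt{p_n(1-p_n)}$. We write
$x^{n,a}$ for the point obtained from $x$ by setting the $n$-th coordinate equal
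to $a$. Null sets in $X_+\times\R$ refer to the product of $\mu_+$ and Lebesgue
measure. Their preimages under the maps $(x,t)\mapsto(x^{n,a},t+s)$ are null,
so these substitutions are allowed in identities that hold a.e.

\begin{proposition}\label{P}
Let $(\epsilon_n)_{n\ge1}$ be real numbers such that
\begin{equation}\label{div}
\sum_{n:\,|\epsilon_n|<\delta}\sigma_n^2\epsilon_n^2=\infty
\qquad\text{for each }\delta>0.
\end{equation}
If a bounded measurable function $F:X_+\times\R\to\R$ satisfies
\begin{equation}\label{flip}
F(x^{n,1},t)=F(x^{n,0},t+\epsilon_n)\qquad\text{a.e., for each }n\ge1,
\end{equation}
then $F$ is constant a.e.
\end{proposition}

\begin{proof}
Fix a cylinder $C\subset X_+$ and $\phi\in C_c^\infty(\R)$, and set
\begin{equation}\label{u}
u(x):=1_C(x)\int_\R F(x,t)\phi(t)\,dt,\qquad
c:=\int_C\int_\R F(x,t)\phi'(t)\,dt\,d\mu_+(x).
\end{equation}
We show that $c=0$. Let $n$ be so large that $1_C$ does not depend on $x_n$. By
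\eqref{flip} and a translation of the variable $t$, for a.e.\ $x$,
\[
u(x^{n,1})-u(x^{n,0})=
\begin{cases}
1_C(x)\int F(x,t)\bigl(\phi(t-\epsilon_n)-\phi(t)\bigr)\,dt&\text{if }x_n=0,\\
1_C(x)\int F(x,t)\bigl(\phi(t)-\phi(t+\epsilon_n)\bigr)\,dt&\text{if }x_n=1.
\end{cases}
\]
By Taylor's formula, each of the two differences of $\phi$ lies within
$\epsilon_n^2\|\phi''\|_1$ of $-\epsilon_n\phi'$ in $L^1(\R)$. The functions
$e_n(x):=(x_n-p_n)/\sigma_n$ are orthonormal in $L^2(\mu_+)$. Integrating over
$x_n$ first, we get
\[
\langle u,e_n\rangle
=\sigma_n\int\bigl(u(x^{n,1})-u(x^{n,0})\bigr)\,d\mu_+(x)
=-\sigma_n\epsilon_n\bigl(c+O(\epsilon_n)\bigr),
\]
with an implied constant independent of $n$. If $c\ne0$, there is therefore
$\delta>0$ such that $|\langle u,e_n\rangle|\ge\frac12|c|\sigma_n|\epsilon_n|$
for all large $n$ with $|\epsilon_n|<\delta$. Then
$\sum_n\langle u,e_n\rangle^2=\infty$ by \eqref{div}. Since $u$ is bounded, this
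contradicts Bessel's inequality.

Thus $c=0$ for every $\phi$. In other words, the function
$t\mapsto\int_CF(x,t)\,d\mu_+(x)$ has zero distributional derivative, so it is
constant a.e. There are countably many cylinders, and an element of
$L^\infty(\mu_+)$ is determined by its integrals over them. Hence $F(x,t)=f(x)$
a.e.\ for some $f$. Now \eqref{flip} says that $f$ is a.e.\ unchanged when any
one coordinate is changed. By Kolmogorov's zero-one law, $f$ is constant.
\end{proof}

\begin{remark}
Up to the sign of $t$, Proposition~\ref{P} says that the cocycle
$(x,y)\mapsto\sum_n\epsilon_n(y_n-x_n)$ of the tail equivalence relation is
ergodic. Condition \eqref{div} holds if $p_n$ converges in $(0,1)$,
$\epsilon_n\to0$ and $\sum_n\epsilon_n^2=\infty$. So the proposition contains
the strengthened Araki--Woods lemma \cite[Proposition~1.5]{DaLe}.
\end{remark}

\section{Maharam extensions and $K$-automorphisms}

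Measure spaces are standard and $\sigma$-finite, transformations are invertible
and nonsingular, and $\sigma$-algebras are taken modulo null sets. A
transformation $R$ of $(Z,m)$ is \emph{conservative} if every wandering set,
i.e.\ every set with pairwise disjoint iterates, is null. By Halmos' recurrence
theorem \cite[\S1.1]{Aa}, a.e.\ point of any measurable set then returns to that
set infinitely often, under both $R$ and $R^{-1}$. Applying this to the
preimages of rational intervals, we get
\begin{equation}\label{rec}
\liminf_{n\to\infty}|g\circ R^{-n}-g|=0\quad\text{a.e., for each measurable }
g:Z\to\R.
\end{equation}
We call $R$ \emph{weakly mixing} if $R\times S$ is ergodic for every ergodic
probability preserving transformation $S$.

The \emph{Maharam extension} of $R$ is the transformation
\[
(z,t)\mapsto\Bigl(Rz,\;t+\log\frac{dm\circ R}{dm}(z)\Bigr)
\]
of $Z\times\R$. It preserves the measure $m\otimes e^{-t}dt$. Maharam's theorem
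\cite{Ma} (see also \cite[\S3.4]{Aa}) states that it is conservative if $R$ is.
An ergodic $R$ has \emph{type $II_1$} if it preserves a probability equivalent
to $m$, and \emph{type $III_1$} if its Maharam extension is ergodic.

A measure preserving $R$ is a \emph{$K$-automorphism} if there is a
$\sigma$-algebra $\F$, on which $m$ is $\sigma$-finite, such that
\begin{itemize}
\item $R^{-1}\F\subset\F$,
\item the $\sigma$-algebras $R^n\F$, $n\ge0$, generate all measurable sets,
\item $\bigcap_{n\ge0}R^{-n}\F$ is trivial.\footnote{For nonsingular $R$ one
also asks that $dm\circ R/dm$ be $\F$-measurable \cite{SiTh}. Here this
derivative is $1$.}
\end{itemize}
The next lemma is well known. We include a proof for completeness.

\begin{lemma}[\cite{Pa}, \cite{SiTh}]\label{L}
A conservative measure preserving $K$-automorphism $R$ is weakly mixing.
\end{lemma}

\begin{proof}
Let $S$ be an ergodic probability preserving transformation of
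$(Y,\mathfrak C,\nu)$ and let $Q:=R\times S$. Take a strictly positive
$f\in L^1(m)$. The sum $\sum_{n>0}f(R^{-n}z)$ is infinite a.e.\ by \eqref{rec},
while its integral over a $Q$-wandering set is at most $\int f\,dm$. Hence $Q$
is conservative.

Let $A$ be $Q$-invariant. Put $\G_n:=R^n\F\otimes\mathfrak C$ and
$g:=E(1_A\mid\G_0)$. Then $g\circ Q^{-n}=E(1_A\mid\G_n)\to1_A$ a.e., by the
martingale convergence theorem applied on the sets of finite measure in $\G_0$.
By \eqref{rec} for $Q$, we have $g=1_A$. Thus $A\in\G_0$, and so
$A=Q^{-n}A\in\G_{-n}$ for all $n\ge0$. By Fubini's theorem, for a.e.\ $y$ the
section $\{z\mid(z,y)\in A\}$ belongs to every $R^{-n}\F$, so it is null or
conull. Therefore $A=Z\times B$ for an $S$-invariant set $B$, which is null or
conull.
\end{proof}

\section{Nonsingular Bernoulli shifts}

We recall Kakutani's theorem \cite{Ka}. Two countable products
$\mu=\bigotimes_i\mu_i$ and $\nu=\bigotimes_i\nu_i$ of fully supported
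probabilities on $\{0,1\}$ are equivalent if and only if
\[
\sum_i\sum_{a=0,1}\Bigl(\sqrt{\mu_i(a)}-\sqrt{\nu_i(a)}\Bigr)^2<\infty,
\]
and then $\frac{d\nu}{d\mu}(x)=\prod_i\nu_i(x_i)/\mu_i(x_i)$ a.e.

Let $(X,\mu,T)$ be a nonsingular Bernoulli shift. Put $p_n:=\mu_n(1)$ and
$p:=p_1$. Since $\mu\circ T^n=\bigotimes_i\mu_{i-n}$ is equivalent to $\mu$,
Kakutani's theorem gives
\begin{equation}\label{slow}
p_{n+1}-p_n\to0
\end{equation}
and, for $n\ge1$,
\begin{equation}\label{RN}
\omega_n(x):=\frac{d\mu\circ T^n}{d\mu}(x)
=\prod_{i=1}^n\frac{\mu_1(x_i)}{\mu_i(x_i)}
\prod_{i>n}\frac{\mu_{i-n}(x_i)}{\mu_i(x_i)}.
\end{equation}
In particular,
\begin{equation}\label{eps}
\log\omega_n(x^{n,1})=\log\omega_n(x^{n,0})+\epsilon_n,\qquad
\epsilon_n:=\log\frac{p}{1-p}-\log\frac{p_n}{1-p_n}.
\end{equation}
Let $M$ be the Maharam extension of $T$, so that
$M^n(x,t)=(T^nx,\,t+\log\omega_n(x))$.

\begin{theorem}\label{T}
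\leavevmode
\begin{enumerate}
\item[$(i)$] If $\sum_{n\ge1}(p_n-p)^2<\infty$, then $\mu\sim\mu_1^{\otimes\Z}$,
so that $T$ has type $II_1$.
\item[$(ii)$] If $\sum_{n\ge1}(p_n-p)^2=\infty$ and $T$ is conservative, then
$M$ is a weakly mixing $K$-automorphism. In particular, $T$ is ergodic and has
type $III_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ We have $(\sqrt{\mu_n(a)}-\sqrt{\mu_1(a)})^2\le(p_n-p)^2/\mu_1(a)$. By
Kakutani's theorem, $\mu$ is equivalent to the ergodic invariant probability
$\mu_1^{\otimes\Z}$.

$(ii)$ We check the two hypotheses of Proposition~\ref{P} in turn.

\smallskip
\emph{Claim A.} $\sum_{n:\,|p_n-p|<\delta}(p_n-p)^2=\infty$ for each $\delta>0$.

Suppose that this sum is finite for some $\delta$. Then
$\delta/2\le|p_n-p|<\delta$ for only finitely many $n$. Since the full series
diverges, $|p_n-p|\ge\delta$ for infinitely many $n$. By \eqref{slow}, the
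sequence eventually cannot jump over a gap of length $\delta/2$. Hence either
$p_n\ge p+\delta$ for all large $n$ or $p_n\le p-\delta$ for all large $n$.
Interchanging the symbols if necessary, we assume the former.

Put $s_n(x):=(x_1+\dots+x_n)/n$, so that $s_n(T^{-n}x)=(x_{1-n}+\dots+x_0)/n$.
By the strong law of large numbers for independent uniformly bounded variables,
$\liminf_ns_n(x)\ge p+\delta$ and $s_n(T^{-n}x)\to p$ a.e. So for some $N$ the
set
\[
B:=\{x\mid s_n(T^{-n}x)<p+\delta/2<s_n(x)\text{ for all }n\ge N\}
\]
has positive measure. By recurrence, there are $x\in B$ and $n\ge N$ with
$T^nx\in B$. Then $s_n(x)<p+\delta/2<s_n(x)$, a contradiction. This proves the
claim.

For $p_n$ in a small neighborhood of $p$, the number $\sigma_n$ is bounded away
from $0$ and $|\epsilon_n|$ lies between two fixed positive multiples of
$|p_n-p|$. Hence Claim~A implies \eqref{div}.

\smallskip
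\emph{Claim B.} $M$ is a $K$-automorphism.

Let $\F$ be generated by $t$ and the $x_i$ with $i\ge1$. The invariant measure
is $\sigma$-finite on $\F$, and $M^{-1}\F\subset\F$ by \eqref{RN}. The
coordinate $x_{1-n}$ is $M^n\F$-measurable, so the $M^n\F$ generate all
measurable sets. Let $F$ be the indicator of a set in $\bigcap_{n\ge0}M^{-n}\F$.
Then $F$ is a function on $X_+\times\R$, and for each $n\ge1$ there is a
measurable $G_n$ with
\[
F(x,t)=G_n\bigl(x_{n+1},x_{n+2},\dots;\;t+\log\omega_n(x)\bigr)\qquad\text{a.e.}
\]
By \eqref{eps}, $F$ satisfies \eqref{flip}. By Proposition~\ref{P}, $F$ is
constant. This proves the claim.

\smallskip
By Maharam's theorem $M$ is conservative, so it is weakly mixing by
Lemma~\ref{L}. In particular, $M$ is ergodic. Hence its factor $T$ is ergodic
and has type $III_1$.
\end{proof}

\section{Bistochastic Markov shifts}

Identify $\{0,1\}$ with $\Z/2\Z$. Let $P^{(n)}$, $n\in\Z$, be bistochastic
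$2\times2$ matrices with positive entries, all entries being $1/2$ when $n\le1$.
Define a Markov measure $\rho$ on $\{0,1\}^\Z$ by
\[
\rho(\{z\mid z_k=a_k,\dots,z_l=a_l\})
:=\frac12\prod_{i=k}^{l-1}P^{(i)}_{a_i,a_{i+1}}.
\]
The following is \cite[Theorem~8.1$(iii)$]{DaLe}. As there, and earlier in
\cite{DKQ}, the first step is to pass to the increments of the chain.

\begin{theorem}
Suppose that the shift is nonsingular and conservative for $\rho$. Then it is
weakly mixing. If $\sum_{n\ge1}(P^{(n)}_{0,0}-\frac12)^2<\infty$, it has type
$II_1$. Otherwise it has type $III_1$ and its Maharam extension is a
$K$-automorphism.
\end{theorem}

\begin{proof}
Use the coordinates $x_i:=z_{i+1}-z_i$, $i\in\Z$, and $a:=z_1$. Then $\rho$
becomes the product of $\mu=\bigotimes_n\mu_n$, where $\mu_n(b):=P^{(n)}_{0,b}$,
and the uniform distribution of $a$. The shift becomes
$(x,a)\mapsto(Tx,a+x_1)$. Its factor $(X,\mu,T)$ is a conservative nonsingular
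Bernoulli shift with $p=1/2$, and the Radon--Nikodym derivative of its $n$-th
power is $\omega_n(x)$. If the series converges, Theorem~\ref{T}$(i)$ shows that
$\rho$ is equivalent to the uniform product measure, for which the shift is
measure preserving and weakly mixing.

Suppose that the series diverges, so that Claim~A and \eqref{div} hold. Let $\F$
be generated by $t$ and the $z_i$ with $i\ge1$. As in Claim~B, only the
triviality of the tail needs proof. For each $n\ge1$, the indicator $F(x,a,t)$
of a tail set is a function of $(x_i)_{i>n}$, $a+x_1+\dots+x_n$ and
$t+\log\omega_n(x)$. Hence the functions $F_\pm(x,t):=F(x,0,t)\pm F(x,1,t)$
satisfy
\[
F_\pm(x^{n,1},t)=\pm F_\pm(x^{n,0},t+\epsilon_n)\qquad\text{a.e.}
\]
By Proposition~\ref{P}, $F_+$ is constant. Define $u$ by \eqref{u} with $F_-$ in
place of $F$. For large $n$ we have $u(x^{n,1})+u(x^{n,0})=O(\epsilon_n)$
uniformly for a.e.\ $x$, whence
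\[
\int u\,d\mu_+=\int\bigl(p_nu(x^{n,1})+(1-p_n)u(x^{n,0})\bigr)\,d\mu_+(x)
=O\bigl(|\epsilon_n|+|p_n-\tfrac12|\bigr).
\]
By Claim~A, $p_n\to1/2$, and hence $\epsilon_n\to0$, along a subsequence. So
$\int u\,d\mu_+=0$ for all $C$ and $\phi$, which means that $F_-=0$. Thus $F$ is
constant and the Maharam extension is a $K$-automorphism. It is weakly mixing by
Maharam's theorem and Lemma~\ref{L}. Hence the shift is weakly mixing and has
type $III_1$.
\end{proof}

\end{document}
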